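\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,a4wide,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\inner}[1]{\langle#1\rangle}
\newcommand{\di}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Oe}{\Omega_{\mathrm e}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Uniqueness in magnetic induction tomography]{Uniqueness in magnetic induction tomography via harmonic vector fields}
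\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global uniqueness in three-dimensional magnetic induction tomography for conductors that have at least one polyhedral vertex. Eddy current measurements with coils in an arbitrarily small ball outside the body, on an interval of frequencies, determine every positive $C^2$ conductivity. Earlier theorems for general conductivities require complete electromagnetic Cauchy data, whereas coils supply only one scalar channel. We also prove the converse of the monotonicity principle for inclusions in such bodies and in spherically layered ones. The proofs use harmonic vector fields, which solve the equations for every conductivity, and a unique continuation theorem for divergence-free waves at a vertex.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the inverse problem of magnetic induction tomography: recover the conductivity of a body $\Omega\subset\R^3$ from the mutual impedances of coils placed in the surrounding insulator. The same model underlies eddy current testing and geomagnetic sounding; see, e.g.,~\cite{AV10,BD08,Griffiths01}. Our question is whether these contactless measurements determine the conductivity.

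Uniqueness is classical for conductivities that depend only on depth~\cite{Bailey70,Weidelt72}; see~\cite{BD08} for other structured models. The support of the conductivity can be found by sampling methods~\cite{AH13,CJ26}. For general conductivities, the known theorems need complete Cauchy data, that is, all pairs of tangential electric and magnetic fields on the boundary or on a part of it. This applies both at a fixed frequency~\cite{AdH,CZ14,OPS93} and in the time domain~\cite{BG01,KLS06}. Coils do not provide such data. The magnetic field in an insulator is locally the gradient of a scalar potential, so a coil can neither drive a current through $\p\Omega$ nor sense the charge on it. Only a scalar block of the $2\times2$ impedance map is measured. In a ball, a whole polarization is invisible from the outside (cf.~\cite{Sarvas87} and Remark~\ref{rem:ball}), and the unique continuation behind the usual Runge and controllability arguments fails. As far as we know, uniqueness for general three-dimensional conductivities has been open for every shape of the body.

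We prove it for all bodies with a polyhedral vertex (Theorem~\ref{thm:unique}). The conductivity is any positive $C^2$ function. It need not be known near the boundary, and no smallness or convexity condition is imposed. At a single frequency, we show that inductive data are as informative as complete Cauchy data if the conductivity is known near the boundary (Proposition~\ref{prop:onefreq}). We also prove the converse of the monotonicity principle of~\cite{TPZ21,TR06}, so that the monotonicity test finds the shape of inclusions buried in a conductor (Proposition~\ref{prop:mono}). The last result also covers spherically layered bodies. We do not prove uniqueness of a general conductivity in a body with a smooth boundary; that case remains open.

Our starting point is an idea of Garde, Hyv\"onen and Pohjola~\cite{GHP26} in elastostatics. A field that is both curl-free and divergence-free solves the Lam\'e system with constant shear modulus regardless of the first Lam\'e parameter, and this restricted family of solutions can still be localized. In our problem, such \emph{harmonic vector fields} are the only available probes, and the coefficient that they do not feel is the conductivity itself. We take a field that is harmonic outside a tiny ball around a point $y$. Until a wave from $y$ arrives, it is a static solution in \emph{any} medium, so it can be subtracted from a wave in a second medium with the same data. This lets us compare the travel times from $y$ to the vertex in the two media. Harmonic functions have served as known static solutions in the boundary control method since its beginning~\cite{Belishev87}, and our last step is an argument with singular solutions in the spirit of~\cite{Isakov88}. Localized fields go back to~\cite{Gebauer08}; see~\cite{HU13} for their use in converse monotonicity and~\cite{HLL18} for Maxwell's equations with complete data.

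The missing unique continuation is supplied by Theorem~\ref{thm:vertex}: a divergence-free wave that has no exterior magnetic field near a vertex vanishes there. The role of the vertex is reminiscent of corner scattering~\cite{BPS14}. The proof combines the frequency function of Garofalo and Lin~\cite{GL87} with the passage to an elliptic equation by Boman's kernel, which is known from strong unique continuation for waves~\cite{Lebeau99,Vessella17}.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:forward} introduces the forward problem and the measurements. The results are stated in Section~\ref{sec:main}. Section~\ref{sec:vertex} treats unique continuation at a vertex and localization. Global uniqueness is proved in Section~\ref{sec:proofunique} and the single-frequency results in Section~\ref{sec:proofprops}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\Omega\subset\R^3$ is a bounded connected Lipschitz domain whose exterior $\Oe=\R^3\setminus\overline\Omega$ is connected, and $O\Subset\Oe$ is an open ball. We describe the body by its resistivity $\rho$, the reciprocal of the conductivity. The class $L^\infty_+(\Omega)$ consists of the bounded functions with a positive essential infimum, and $C^2_+(\overline\Omega)$ of the restrictions of $C^2(\R^3)$-functions that are positive on $\overline\Omega$. The bracket $\inner{\cdot,\cdot}$ is the bilinear $L^2$ pairing.

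The space $H_0(\curl;\Omega)$ consists of those fields whose zero extension lies in $H(\curl;\R^3)$, and there is a bounded extension operator $H(\curl;\Oe)\to H(\curl;\R^3)$; see~\cite{BCS02}. An $L^2$ field with square integrable curl and divergence is locally in $H^1$. A \emph{harmonic vector field} has zero curl and zero divergence, and is therefore real-analytic. If $\rho\in C^2_+(\overline\Omega)$ and $\dive H=0$, then
\begin{equation}\label{eq:diag}
\rho^{-1}\curl(\rho\curl H)=-\Delta H+\nabla\log\rho\times\curl H .
\end{equation}

The \emph{travel time} of a polygonal path in $\Omega$ is the integral of $\rho^{-1/2}$ along it. Let $d_\rho(x,y)$ be the infimum of the travel times from $x$ to $y$. As $\Omega$ is Lipschitz, $d_\rho(x,y)\le C\abs{x-y}$, so $d_\rho$ extends continuously to $\overline\Omega\times\overline\Omega$. For $x_0\in\overline\Omega$,
\begin{equation}\label{eq:eikonal}
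\abs{\nabla d_\rho(x_0,\cdot)}=\rho^{-1/2}\quad\text{a.e.\ in }\Omega .
\end{equation}
Indeed, at a point of differentiability, straight segments give ``$\le$'', and ``$\ge$'' holds because every path to the point crosses the small spheres around it.

We quote two unique continuation principles.

\begin{lem}\label{lem:ucp}
Let $\rho\in C^2_+(\overline\Omega)$.
\begin{enumerate}[\rm(a)]
\item Let $s\in\C$, and let $H\in H^1_{\rm loc}$ be a divergence-free solution of $\curl(\rho\curl H)+sH=0$ in a connected open subset of $\Omega$. If $H$ vanishes on a non-empty open set, then $H=0$.
\item Let $H\in H^1_{\rm loc}(\Omega\times\R)^3$ be a divergence-free solution of $\p_t^2H+\curl(\rho\curl H)=0$ that vanishes in a neighborhood of $\{x_1\}\times(-T,T)$. If $x\in\Omega$ and $d_\rho(x_1,x)+\abs t<T$, then $H$ vanishes in a neighborhood of $(x,t)$.
\end{enumerate}
\end{lem}

By \eqref{eq:diag}, both systems have a scalar principal part and time-independent coefficients. Part~(a) is the classical theorem for $\abs{\Delta H}\le C(\abs H+\abs{\nabla H})$; see~\cite{Aronszajn57}. Part~(b) is the standard global form of Tataru's theorem on continuation across non-characteristic surfaces~\cite{Tataru95}, which holds for such systems by~\cite{EINT02}. The global form is obtained by sweeping small double cones with timelike surfaces along a path; cf.~\cite{KKL01,KLS06}.

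\section{Eddy current problem}\label{sec:forward}

We normalize the permeability to one and let $s\in\C\setminus(-\infty,0]$ be the Laplace variable, so that $s=\mathrm i\omega$ corresponds to the frequency $\omega$. The eddy current equations are
\begin{equation*}
\curl E+sH=m \text{ in }\R^3,\qquad \rho\curl H=E\text{ in }\Omega,\qquad \curl H=0\text{ in }\Oe .
\end{equation*}
The magnetic current $m\in L^2(O)^3$, extended by zero, models the coils. A divergence-free electric current $\curl M$ in $O$ corresponds to $m=-sM$, once $M$ is subtracted from the magnetic field. Set
\begin{align*}
\V&=\{\,H\in H(\curl;\R^3):\curl H=0\text{ in }\Oe\,\},\\
b_\rho(H,V)&=\int_\Omega\rho\curl H\cdot\curl V\,\di x+s\int_{\R^3}H\cdot V\,\di x .
\end{align*}
The weak problem (see~\cite{AV10}) is to find $H_m\in\V$ with
\begin{equation}\label{eq:weak}
b_\rho(H_m,V)=\inner{m,V}\quad\text{for all }V\in\V .
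\end{equation}
For $\rho\in L^\infty_+(\Omega)$, the Lax--Milgram theorem gives a unique solution, which is holomorphic in $s$. Testing with gradients shows that $\dive(sH_m-m)=0$. When $s>0$ we work with real fields.

\subsection{The coil-to-coil map and its properties}

The measurements are encoded in the symmetric operator
\begin{equation*}
\Lambda_\rho(s)\colon L^2(O)^3\to L^2(O)^3,\qquad m\mapsto H_m|_O .
\end{equation*}
It satisfies the usual monotonicity inequalities; cf.~\cite{HU13,TPZ21}.

\begin{lem}\label{lem:mono}
Let $s>0$ and $\rho_0,\rho\in L^\infty_+(\Omega)$, and let $H_m$ solve \eqref{eq:weak} for $\rho_0$. Then
\begin{equation*}
\int_\Omega\frac{\rho_0}{\rho}(\rho-\rho_0)\abs{\curl H_m}^2\,\di x\le\inner{(\Lambda_{\rho_0}(s)-\Lambda_\rho(s))m,m}\le\int_\Omega(\rho-\rho_0)\abs{\curl H_m}^2\,\di x .
\end{equation*}
\end{lem}

\begin{proof}
Let $H$ be the solution for $\rho$. By \eqref{eq:weak}, the middle term equals both
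\begin{gather*}
\int_\Omega(\rho-\rho_0)\abs{\curl H_m}^2\,\di x-b_\rho(H-H_m,H-H_m)\\
\text{and}\qquad\int_\Omega(\rho-\rho_0)\abs{\curl H}^2\,\di x+b_{\rho_0}(H-H_m,H-H_m).
\end{gather*}
The first expression gives the upper bound. For the lower bound, drop the $L^2$ term of $b_{\rho_0}$ in the second one and minimize pointwise over $\curl H$.
\end{proof}

The exterior field reacts instantly to any change in the body, so \eqref{eq:weak} is not suited to travel time arguments. We therefore pass to an operator with a local boundary condition. Let $\A_\rho\ge0$ be the self-adjoint operator in $L^2(\Omega)^3$ associated with the form $\int_\Omega\rho\curl H\cdot\curl V\,\di x$ on $H_0(\curl;\Omega)$.

\begin{lem}\label{lem:reduction}
Let $\rho_1,\rho_2\in L^\infty_+(\Omega)$, $\A_j=\A_{\rho_j}$ and $s>0$. If $\Lambda_{\rho_1}(s)=\Lambda_{\rho_2}(s)$, then
\begin{equation*}
\inner{(\A_1+s)^{-1}\nabla\varphi,\nabla\psi}=\inner{(\A_2+s)^{-1}\nabla\varphi,\nabla\psi}\quad\text{for all }\varphi,\psi\in H^1(\Omega).
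\end{equation*}
\end{lem}

\begin{proof}
Let $\mathcal W$ be the space of curl-free fields in $L^2(\Oe)^3$, and let $\Pi$ be the orthogonal projection onto it. Every $k\in\mathcal W$ has a unique extension $H\in\V$ with $\curl(\rho_j\curl H)+sH=0$ in $\Omega$, and $H$ depends continuously on $k$. Define a bounded self-adjoint operator $S_j\ge0$ on $\mathcal W$ by
\begin{equation*}
\inner{S_jk,k'}=\int_\Omega\rho_j\curl H\cdot\curl V+sH\cdot V\,\di x,
\end{equation*}
where $V\in\V$ is any extension of $k'$. The solution of \eqref{eq:weak} for $\rho_j$ equals $(s+S_j)^{-1}\Pi m$ in $\Oe$.

Put $Q=(s+S_1)^{-1}-(s+S_2)^{-1}$. Since $S_j\nabla\chi=0$ for $\chi\in C_c^\infty(\Oe)$, the range of $Q$ consists of harmonic vector fields in the connected set $\Oe$. By assumption $Q\Pi m$ vanishes in $O$, so $Q\Pi m=0$ for all $m\in L^2(O)^3$. As $Q$ is self-adjoint, every $Qk$ vanishes in $O$, and hence in $\Oe$. Thus $S_1=S_2$.

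Extend $\varphi$ and $\psi$ to $H^1(\R^3)$, and take $k=\nabla\varphi|_{\Oe}$ and $k'=\nabla\psi|_{\Oe}$. Then $H=\nabla\varphi-s(\A_j+s)^{-1}\nabla\varphi$ in $\Omega$. The choice $V=\nabla\psi$ gives
\begin{equation*}
\inner{S_jk,k'}=s\inner{\nabla\varphi,\nabla\psi}-s^2\inner{(\A_j+s)^{-1}\nabla\varphi,\nabla\psi},
\end{equation*}
with the pairings on the right taken over $\Omega$.
\end{proof}

\section{Main results}\label{sec:main}

The shape of $\Omega$ is taken as known. We use the following geometric condition.

\begin{assumption}\label{ass:vertex}
There are $x_0\in\p\Omega$, $R>0$ and an open cone $\mathcal C$ with apex at the origin such that $\Omega\cap B(x_0,R)=(x_0+\mathcal C)\cap B(x_0,R)$. Moreover, $\p\mathcal C$ contains three relatively open planar pieces with linearly independent normals.
\end{assumption}

The cone need not be convex, and the rest of $\p\Omega$ is arbitrary. Every Lipschitz polyhedron satisfies the assumption. So does any body after an arbitrarily small pyramid is attached to it or cut out of it.

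We begin with the two tools. The first says that near a vertex the vanishing of the magnetic field on the boundary is enough for unique continuation. Nothing is assumed about the tangential electric field.

\begin{thm}\label{thm:vertex}
Let Assumption~\ref{ass:vertex} hold and $\rho\in C^2_+(\overline\Omega)$. Suppose that $Z\in C((-T,T);H^1(B(x_0,R))^3)$ vanishes outside $\Omega$, is divergence-free, and satisfies
\begin{equation*}
\p_t^2Z+\curl(\rho\curl Z)=0\quad\text{in }(\Omega\cap B(x_0,R))\times(-T,T).
\end{equation*}
Then for each $T'<T$ there is $r>0$ such that $Z=0$ in $B(x_0,r)\times[-T',T']$.
\end{thm}
\begin{proof}
See Section~\ref{sec:proofvertex}.
\end{proof}

\begin{rem}\label{rem:ball}
Some condition on the shape is needed here. Let $\Omega$ be the unit ball, $\rho=1$, and let $u$ be a non-radial Dirichlet eigenfunction of $-\Delta$ with eigenvalue $\omega^2$. Then $\cos(\omega t)\,x\times\nabla u$ is a non-trivial divergence-free wave that vanishes on all of $\p\Omega$.
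\end{rem}

The second tool localizes the eddy currents that coils can induce.

\begin{thm}\label{thm:loc}
Let $s>0$ and $\rho_0\in C^2_+(\overline\Omega)$. Suppose that Assumption~\ref{ass:vertex} holds, or that $\Omega$ is a ball centered at the origin and $\rho_0$ is radial. Let $K\subset\Omega$ be compact with $\Omega\setminus K$ connected, and let $B\Subset\Omega\setminus K$ be an open ball. There are $m_j\in L^2(O)^3$ such that the solutions of \eqref{eq:weak} for $\rho_0$ satisfy
\begin{equation*}
\norm{\curl H_{m_j}}_{L^2(K)}\to0\quad\text{and}\quad\norm{\curl H_{m_j}}_{L^2(B)}\to\infty .
\end{equation*}
\end{thm}
\begin{proof}
See Section~\ref{sec:proofloc}.
\end{proof}

\subsection{An interval of frequencies}

Our principal result is the following.

\begin{thm}\label{thm:unique}
Let Assumption~\ref{ass:vertex} hold and $\rho_1,\rho_2\in C^2_+(\overline\Omega)$. If $\Lambda_{\rho_1}(s)=\Lambda_{\rho_2}(s)$ for all $s$ in a set with an accumulation point in $\C\setminus(-\infty,0]$, then $\rho_1=\rho_2$.
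\end{thm}
\begin{proof}
See Section~\ref{sec:proofunique}.
\end{proof}

In particular, it is enough to measure at $s=\mathrm i\omega$ for $\omega$ in any open interval of positive frequencies. The coil region $O$ may be small and far from the vertex.

\subsection{A single frequency}

If the conductivity is known near the boundary, one frequency already gives the information in the complete Cauchy data.

\begin{prop}\label{prop:onefreq}
Let Assumption~\ref{ass:vertex} hold, and let $K\subset\Omega$ be compact with $\Omega\setminus K$ connected. Suppose that $\rho_1,\rho_2\in L^\infty_+(\Omega)$ coincide with the same $C^2_+(\overline\Omega)$-function outside $K$. If $\Lambda_{\rho_1}(s)=\Lambda_{\rho_2}(s)$ for one $s\in\C\setminus(-\infty,0]$, then
\begin{equation}\label{eq:aless}
\int_\Omega(\rho_1-\rho_2)\curl H_1\cdot\curl H_2\,\di x=0
\end{equation}
for all $H_j\in H(\curl;\Omega)$ with $\curl(\rho_j\curl H_j)+sH_j=0$ in $\Omega$. Equivalently, the full impedance maps $\nu\times H_j\mapsto\nu\times\rho_j\curl H_j$ on $\p\Omega$ agree, where $\nu$ is the exterior unit normal.
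\end{prop}
\begin{proof}
See Section~\ref{sec:proofprops}.
\end{proof}

Uniqueness theorems for complete data, such as that of~\cite{AdH}, thus carry over to coil measurements in this setting. The last result shows that the monotonicity test is exact. Inequalities between operators are meant in the sense of quadratic forms.

\begin{prop}\label{prop:mono}
Let $s$, $\Omega$ and $\rho_0$ be as in Theorem~\ref{thm:loc}. Let $D\Subset\Omega$ be open with $\Omega\setminus\overline D$ connected, and let $\rho\in L^\infty_+(\Omega)$ equal $\rho_0$ outside $D$. For $0<c<\inf\rho_0$ and every open ball $B\subseteq\Omega$, the following hold.
\begin{enumerate}[\rm(a)]
\item If $\rho\ge\rho_0+c$ in $D$, then
$\;B\subseteq D\;\Rightarrow\;\Lambda_\rho(s)\le\Lambda_{\rho_0+c\chi_B}(s)\;\Rightarrow\;B\subseteq\overline D$.
\item If $\rho\le\rho_0-c$ in $D$, then
$\;B\subseteq D\;\Rightarrow\;\Lambda_\rho(s)\ge\Lambda_{\rho_0-c\chi_B}(s)\;\Rightarrow\;B\subseteq\overline D$.
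\end{enumerate}
\end{prop}
\begin{proof}
See Section~\ref{sec:proofprops}.
\end{proof}

\section{Divergence-free fields at a vertex and localization}\label{sec:vertex}

In Sections~\ref{sec:elliptic} and~\ref{sec:proofvertex} we take $x_0=0$ and $R\le1$, and we shrink $R$ whenever convenient. Since $\Omega$ is Lipschitz, $\mathcal C$ is the region above a Lipschitz graph.

\subsection{An elliptic estimate}\label{sec:elliptic}

Write $X=(x,\xi)\in\R^3\times\R$ and $\mathcal Q=\mathcal C\times\R$, and let $\B_r\subset\R^4$ be the ball of radius $r$ about the origin. The set $\mathcal Q\cap\B_r$ is a connected Lipschitz domain. Let $a=a(x)$ be a positive $C^2$ function on $\{\abs x\le R\}$ with $a(0)=1$, and put $\mathsf A=\operatorname{diag}(1,1,1,a)$.

The next lemma says that a divergence-free solution decays at the vertex at a rate comparable to that of the source. It is essential that the constants do not depend on that rate.

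\begin{lem}\label{lem:elliptic}
For each $\kappa\ge0$ there are $r_0\in(0,R)$ and $C>0$, depending only on $\mathcal C$, $R$, $a$ and $\kappa$, with the following property. Let $\ell\ge8$ and $M>0$. Suppose that $v\in H^1(\B_R;\R^3)$ vanishes outside $\mathcal Q$, that $\dive_xv=0$, and that
\begin{equation*}
\nabla\cdot(\mathsf A\nabla v)=F\ \text{ componentwise in }\mathcal Q\cap\B_R,\qquad\abs F\le\kappa\abs{\nabla v}+\abs f,
\end{equation*}
where $\norm f_{L^2(\p\B_r)}\le Mr^\ell$ for a.e.\ $r<R$. Then
\begin{equation*}
\norm v_{L^2(\p\B_r)}^2\le C(r/r_0)^\ell\bigl(\norm v_{H^1(\B_R)}^2+M^2\bigr),\qquad0<r\le r_0 .
\end{equation*}
\end{lem}

\begin{proof}
Below, $C$ and the constants in $O(\cdot)$ depend only on the listed data. We set $F=0$ outside $\mathcal Q$.

\textbf{Step 1: three identities.} Let $n=X/\abs X$, $\mu=\mathsf An\cdot n$, $Y=\mathsf AX/\mu$ and $\p_{\mathsf A}=\mathsf An\cdot\nabla$. Then $Y\cdot n=\abs X$, $\mu=1+O(\abs X)$ and $\nabla Y=\mathrm{Id}+O(\abs X)$. Define
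\begin{equation*}
I=\int_{\p\B_r}\mu\abs v^2,\qquad E=\int_{\B_r}\mathsf A\nabla v:\nabla v,\qquad G=\int_{\p\B_r}\mu^{-1}\abs{\p_{\mathsf A}v}^2,\qquad P=E+\int_{\B_r}v\cdot F .
\end{equation*}
The functions $I$, $E$ and $P$ are locally absolutely continuous in $r>0$. For a.e.\ $r$,
\begin{align}
P&=\int_{\p\B_r}v\cdot\p_{\mathsf A}v,\label{eq:id1}\\
I'&=2P+\bigl(3/r+O(1)\bigr)I,\label{eq:id2}\\
E'&=2G+\bigl(2/r+O(1)\bigr)E-\frac2r\int_{\B_r}F\cdot(Y\cdot\nabla)v .\label{eq:id3}
\end{align}
Identity \eqref{eq:id1} follows by testing the equation with radial cutoffs of $v$, and \eqref{eq:id2} by differentiating $I=\int_{\B_r}\nabla\cdot(\abs v^2\mathsf An)$.

The Rellich identity \eqref{eq:id3} needs no boundary regularity. Let $W=\zeta(\abs X)Y$ with $\zeta\in C_c^\infty([0,R))$. The $x$-component of $W$ is a scalar multiple of $x$. Hence, for small $t$, the map $X\mapsto X+tW$ is a bi-Lipschitz map of $\mathcal Q\cap\B_R$ onto itself that is the identity near $\p\B_R$. Now $v$ minimizes $\int\frac12\mathsf A\nabla u:\nabla u+F\cdot u$ over $u\in v+H^1_0(\mathcal Q\cap\B_R)^3$. Composing $v$ with the inverse map and differentiating at $t=0$ gives
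\begin{equation*}
\int(\nabla\cdot W)\,\mathsf A\nabla v:\nabla v+\bigl((W\cdot\nabla)\mathsf A\bigr)\nabla v:\nabla v-2\sum_{i,j,k}\mathsf A_{ij}(\p_iW_k)\,\p_jv\cdot\p_kv-2F\cdot(W\cdot\nabla)v\,\di X=0 .
\end{equation*}
Letting $\zeta$ tend to the characteristic function of $[0,r]$ yields \eqref{eq:id3}, because $Y\cdot\nabla=r\mu^{-1}\p_{\mathsf A}$ on $\p\B_r$.

Since $v$ vanishes on a fixed open cone, the Poincar\'e and trace inequalities give
\begin{equation}\label{eq:poincare}
\norm v_{L^2(\B_r)}^2\le Cr^2E,\qquad I\le CrE .
\end{equation}

\textbf{Step 2: almost monotonicity where $v$ dominates the source.} Let
\begin{equation*}
\mathcal G=\{\,r\in(0,r_0]:I(r)>M^2r^{2\ell}\,\}.
\end{equation*}
For $r\in\mathcal G$ we have $\norm f_{L^2(\B_r)}^2\le M^2r^{2\ell+1}\le rI\le Cr^2E$, and so
\begin{equation}\label{eq:Fbound}
\norm F_{L^2(\B_r)}^2\le CE .
\end{equation}
Hence $P=(1+O(r))E$. For small $r_0$ it follows that $0<E/2\le P\le2E$ and $I\le CrP$ on $\mathcal G$, and \eqref{eq:id3} becomes $E'=2G+(2/r+O(1))P$. Moreover $\norm f_{L^2(\p\B_r)}^2\le I$ for a.e.\ $r\in\mathcal G$, so that
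\begin{equation*}
\Bigl|\int_{\p\B_r}v\cdot F\Bigr|\le C\sqrt I\,\bigl(\sqrt{E'}+\sqrt I\bigr)\le C\sqrt{IG}+CP .
\end{equation*}
Therefore $P'\ge2G-C\sqrt{IG}+(2/r-C)P$. By \eqref{eq:id1} and the Cauchy--Schwarz inequality, $\sqrt G=P/\sqrt I+\theta$ with $\theta\ge0$. Thus
\begin{equation*}
2G-C\sqrt{IG}\ge\frac{2P^2}I-CP+2\theta^2-C\theta\sqrt I\ge\frac{2P^2}I-C'P .
\end{equation*}
Together with \eqref{eq:id2}, this shows that the frequency $N=rP/I$ satisfies $N'\ge-CN$ a.e.\ on $\mathcal G$. We fix $r_0$ so small that
\begin{gather}
N(r)\le\tfrac32N(r_1)\quad\text{whenever }[r,r_1]\subset\mathcal G,\label{eq:almost}\\
2N+2\le r(\log I)'\le2N+4\quad\text{a.e.\ on }\mathcal G .\label{eq:logI}
\end{gather}

\textbf{Step 3: $N>\ell/2$ on $\mathcal G$.} Suppose that $N(r_1)\le\ell/2$ for some $r_1\in\mathcal G$, and let $(r_2,r_1]$ be the maximal such interval in $\mathcal G$. On it, $N\le3\ell/4$ by \eqref{eq:almost}, and $r(\log I)'\le2\ell$ by \eqref{eq:logI}. Thus $I(r)r^{-2\ell}\ge I(r_1)r_1^{-2\ell}>M^2$ on the interval, which forces $r_2=0$.

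Consider the rescaled fields $v_r(X)=(r^{-3}I(r))^{-1/2}v(rX)$. Their Dirichlet energies on $\B_1$ are at most $CrE/I\le CN\le C\ell$, and $\norm{v_r}_{L^2(\p\B_1)}\to1$ as $r\to0$. By \eqref{eq:Fbound}, the right-hand side of the equation for $v_r$ has $L^2(\B_1)$-norm at most $Cr\sqrt N$. Along a sequence $r\to0$, the fields $v_r$ converge weakly in $H^1(\B_1)$, and strongly in $L^2(\p\B_1)$, to a field $V$ with
\begin{equation*}
V=0\text{ outside }\mathcal Q,\qquad\Delta V=0\text{ in }\mathcal Q\cap\B_1,\qquad\dive_xV=0,\qquad\norm V_{L^2(\p\B_1)}=1 .
\end{equation*}
Let $\Sigma\subset\p\mathcal C$ be a planar piece with normal $\nu$. Inside $\B_1$, the field $V$ is smooth up to $\Sigma\times\R$ by odd reflection, and its tangential derivatives vanish there. Hence $\dive_xV=0$ gives $\p_\nu(\nu\cdot V)=0$ on this face. The harmonic function $\nu\cdot V$ thus has zero Cauchy data, and it vanishes in $\mathcal Q\cap\B_1$. Three independent normals are available, so $V=0$. This is a contradiction.

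\textbf{Step 4: conclusion.} By Step~3 and \eqref{eq:logI}, the function $\widetilde I=\max\{I,M^2r^{2\ell}\}$ satisfies $r(\log\widetilde I)'\ge\ell$ a.e.\ on $(0,r_0)$. Hence $I(r)\le(r/r_0)^\ell\widetilde I(r_0)$, and the trace theorem completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:vertex}}\label{sec:proofvertex}

We may assume that $Z$ is real. Fix $\delta=(T-T')/3$ and $\abs{t_0}\le T'$. We shall find a radius that depends only on $\mathcal C$, $R$, $\rho$ and $\delta$. Therefore we may mollify in time and assume that $\widetilde Z(x,t)=Z(x,t_0+\delta t)$ is a smooth function of $t\in[-1,1]$ with values in $H^1$.

Put $a=\rho(0)/\rho$ and $\beta=\delta^{-1}\rho(0)^{-1/2}$. For integers $k\ge9$, let
\begin{equation*}
\phi_k(t,\xi)=c_k\operatorname{Re}\bigl(1-(t+\mathrm i\beta\xi)^2\bigr)^k,\qquad v_k(x,\xi)=\int_{-1}^1\widetilde Z(x,t)\phi_k(t,\xi)\,\di t,
\end{equation*}
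where $c_k\le\sqrt k$ is chosen so that $\int_{-1}^1\phi_k(t,0)\,\di t=1$. Then $v_k$ vanishes outside $\mathcal Q$, $\dive_xv_k=0$, and $v_k(\cdot,0)\to Z(\cdot,t_0)$ in $L^2$. Since $\p_\xi^2\phi_k=-\beta^2\p_t^2\phi_k$, identity \eqref{eq:diag} and two integrations by parts give
\begin{equation*}
\nabla\cdot(\mathsf A\nabla v_k)=\nabla\log\rho\times\curl_xv_k+f_k\ \text{ in }\mathcal Q\cap\B_R,\qquad f_k=\frac1{\rho\delta^2}\Bigl[\phi_k\p_t\widetilde Z-\widetilde Z\p_t\phi_k\Bigr]_{t=-1}^{t=1}.
\end{equation*}
There is $C_1=C_1(\beta)\ge1$ such that, for $\abs t,\abs\xi\le1$,
\begin{equation*}
\abs{\phi_k}+\abs{\nabla\phi_k}\le C_1^k,\qquad\abs{\phi_k(\pm1,\xi)}+\abs{\p_t\phi_k(\pm1,\xi)}\le C_1^k\abs\xi^{k-1}.
\end{equation*}
Thus $\abs{f_k}\le C_1^k\abs\xi^{k-1}g(x)$ with $g\in L^2$ independent of $k$. The surface measure on each hemisphere of $\p\B_r$ is $r\abs\xi^{-1}\di x$, so
\begin{equation*}
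\norm{f_k}_{L^2(\p\B_r)}\le C_ZC_1^kr^{k-1},\qquad\norm{v_k}_{H^1(\B_R)}\le C_ZC_1^k .
\end{equation*}
Here and below, $C_Z$ is independent of $k$. Lemma~\ref{lem:elliptic} with $\ell=k-1$ yields
\begin{equation*}
\norm{v_k}_{L^2(\B_r)}\le C_ZC_1^k(r/r_0)^{(k-1)/2}.
\end{equation*}
Fix $r=\frac12r_0C_1^{-4}$. By the multiplicative trace inequality,
\begin{equation*}
\norm{v_k(\cdot,0)}_{L^2(B(0,r/2))}^2\le C_r\norm{v_k}_{L^2(\B_r)}\norm{v_k}_{H^1(\B_r)}\le C_Z\,2^{-k/2}.
\end{equation*}
Letting $k\to\infty$ shows that $Z(\cdot,t_0)=0$ in $B(0,r/2)$. \hfill$\Box$

\subsection{Silent sources}

For $\tau\in L^2(\Omega)^3$, let $H^\tau\in\V$ be the solution of
\begin{equation*}
b_\rho(H^\tau,V)=\inner{\tau,\curl V}\quad\text{for all }V\in\V .
\end{equation*}
By the symmetry of $b_\rho$,
\begin{equation}\label{eq:adjoint}
\inner{\tau,\curl H_m}=\inner{H^\tau,m}\quad\text{for all }m\in L^2(O)^3 .
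\end{equation}

\begin{lem}\label{lem:silent}
Let Assumption~\ref{ass:vertex} hold and $s\in\C\setminus(-\infty,0]$. Let $K\subset\Omega$ be compact with $\Omega\setminus K$ connected, and let $\rho\in L^\infty_+(\Omega)$ agree with a $C^2_+(\overline\Omega)$-function outside $K$. If $\tau\in L^2(K)^3$ and $H^\tau=0$ in $O$, then $H^\tau=0$ outside $K$. Moreover, $\inner{\tau,\curl H}=0$ for every $H\in H(\curl;\Omega)$ with $\curl(\rho\curl H)+sH=0$ in $\Omega$.
\end{lem}

\begin{proof}
Testing with gradients gives $\dive H^\tau=0$ in $\R^3$, so $H^\tau\in H^1(\R^3)^3$. In $\Oe$ it is a harmonic vector field, and it therefore vanishes there. Theorem~\ref{thm:vertex}, applied to $Z=e^{\sqrt s\,t}H^\tau$, shows that $H^\tau=0$ near $x_0$. By Lemma~\ref{lem:ucp}(a), $H^\tau=0$ in $\Omega\setminus K$. Finally, if $\chi\in C_c^\infty(\Omega)$ equals one near $K$, then
\begin{equation*}
\inner{\tau,\curl H}=b_\rho(H^\tau,\chi H)=\int_\Omega\rho\curl H\cdot\curl H^\tau+sH\cdot H^\tau\,\di x=0 .\qedhere
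\end{equation*}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:loc}}\label{sec:proofloc}

Note that $\Omega\setminus(K\cup\overline B)$ is connected.

\textbf{A body with a vertex.} If the claim fails, then $\norm{\curl H_m}_{L^2(B)}\le C\norm{\curl H_m}_{L^2(K)}$ for all $m$. By \eqref{eq:adjoint} and the Hahn--Banach theorem, for each $\tau\in L^2(B)^3$ there is $\tau'\in L^2(K)^3$ with $H^\tau=H^{\tau'}$ in $O$. By Lemma~\ref{lem:silent}, these two fields agree outside $K\cup\overline B$. The field that equals $H^{\tau'}$ on $\overline B$ and $H^\tau$ elsewhere then solves \eqref{eq:weak} with $m=0$, so it vanishes. Hence $H^\tau=0$ in $O$ for every $\tau\in L^2(B)^3$, and \eqref{eq:adjoint} shows that $\curl H_m=0$ in $B$ for every $m$.

The equation gives $H_m=0$ in $B$, and thus in $\Omega$ by Lemma~\ref{lem:ucp}(a). So $H_m$ is curl-free in $\R^3$, with $s\dive H_m=\dive m$. If $m$ is a non-zero constant vector in $O$, this makes $H_m$ a non-zero dipole field outside $O$. Such a field does not vanish in $\Omega$, a contradiction.

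\textbf{A spherically layered body.} Let $\sigma=\chi_\Omega/\rho_0$. For $f\in L^2(O)$, let $u_f$ be the decaying solution of $-\Delta u_f+s\sigma u_f=f$ in $\R^3$, and put $A=x\times\nabla u_f$. As $\sigma$ is radial, $A$ is divergence-free and $\curl\curl A+s\sigma A=-\curl(fx)$. Thus $H=\curl A+fx$ satisfies $\curl H=-s\sigma A$. An integration by parts shows that $H=H_m$ for $m=sfx$.

Let $u\in H^1(\Omega)$ solve $-\Delta u+s\sigma u=0$ in $\Omega$, with the first coordinate function as its boundary value. The field $x\times\nabla u$ solves the same equation and is not identically zero, so it does not vanish identically in $B$. Let $u_*$ equal $u$ near $\overline B$ and zero near $K$.

We claim that $\nabla u_*$ lies in the $L^2(K\cup B)$-closure of the fields $\nabla u_f$. Suppose that $\tau\in L^2(K\cup B)^3$ is orthogonal to all $\nabla u_f$. Then the decaying solution of $-\Delta p+s\sigma p=\dive\tau$ vanishes in $O$, and by unique continuation outside $K\cup\overline B$. Testing its equation with a cutoff of $u_*$ gives $\inner{\tau,\nabla u_*}=0$, which proves the claim. We obtain sources for which $\curl H_m$ tends to zero in $L^2(K)$ and to a non-zero limit in $L^2(B)$. Multiplying them by slowly growing constants completes the proof. \hfill$\Box$

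\section{Proof of Theorem~\ref{thm:unique}}\label{sec:proofunique}

We abbreviate $\A_j=\A_{\rho_j}$ and $d_j=d_{\rho_j}$. It suffices to show that
\begin{equation}\label{eq:goal}
d_2(x_0,y)\le d_1(x_0,y)\quad\text{for all }y\in\Omega .
\end{equation}
Indeed, equality then follows by symmetry, and \eqref{eq:eikonal} gives $\rho_1=\rho_2$.

\textbf{Step 1: transferring states between the media.} By analyticity, $\Lambda_{\rho_1}(s)=\Lambda_{\rho_2}(s)$ for all $s>0$. Lemma~\ref{lem:reduction} and the injectivity of the Stieltjes transform give
\begin{equation*}
\inner{f(\A_1)\nabla\varphi,\nabla\psi}=\inner{f(\A_2)\nabla\varphi,\nabla\psi}
\end{equation*}
for all bounded Borel functions $f$ and all $\varphi,\psi\in H^1(\Omega)$. Let $\mathcal X_j\subseteq L^2(\Omega)^3$ be the closed span of the fields $f(\A_j)\nabla\varphi$; this subspace reduces $\A_j$. The rule $f(\A_2)\nabla\varphi\mapsto f(\A_1)\nabla\varphi$ defines a unitary map $U\colon\mathcal X_2\to\mathcal X_1$, which we extend by zero on $\mathcal X_2^\perp$. Then $Uf(\A_2)=f(\A_1)U$ and $U^*\nabla\varphi=\nabla\varphi$. In particular, $U$ maps the domain of $\A_2$ into that of $\A_1$, and for all $w\in L^2(\Omega)^3$,
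\begin{equation}\label{eq:transfer}
\inner{\cos(t\sqrt{\A_1})Uw,\nabla\varphi}=\inner{\cos(t\sqrt{\A_2})w,\nabla\varphi},\qquad t\in\R,\ \varphi\in H^1(\Omega).
\end{equation}

\textbf{Step 2: a field with localized curl.} Suppose that \eqref{eq:goal} fails at $y$, and choose
\begin{equation*}
d_1(x_0,y)<T'<T<d_2(x_0,y).
\end{equation*}
Take a ball $B=B(y,\varepsilon)\Subset\Omega$, and let $\delta(x)$ be the $d_2$-distance from $x$ to $B$. If $\varepsilon$ and $R$ are small, then $\delta>T$ in $\Omega\cap B(x_0,R)$.

Let $\eta\in C_c^\infty(B)$ be radial about $y$ with integral one, and let $e$ be a unit vector. Define
\begin{equation*}
w=\eta e-\nabla p,\qquad\text{where }p\in H^1_0(\Omega)\text{ and }\Delta p=\dive(\eta e).
\end{equation*}
Then $w\in H_0(\curl;\Omega)$, $\dive w=0$ and $\curl w\in C_c^\infty(B)^3$, so $w$ is in the domain of $\A_2$. By the mean value property, $w$ agrees outside $B$ with
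\begin{equation*}
w_0=\nabla\Bigl(e\cdot\nabla\frac1{4\pi\abs{x-y}}+q\Bigr),
\end{equation*}
where $q$ is harmonic in $\Omega$. The field $w_0$ is a harmonic vector field in $\Omega\setminus\{y\}$, so it is a static solution there for \emph{every} resistivity. It is not square integrable near $y$.

\textbf{Step 3: in the second medium, the field is static near the vertex.} The wave $H_2(t)=\cos(t\sqrt{\A_2})w$ belongs to $C^2(\R;L^2)\cap C^1(\R;H_0(\curl;\Omega))$. Let $g$ be smooth and non-decreasing, zero on $(-\infty,0]$ and positive on $(0,\infty)$. Put $\chi=g(\delta-t)$ and $\mathcal E=\abs{\p_tH_2}^2+\rho_2\abs{\curl H_2}^2$. Testing the equation with $\chi\p_tH_2$ and using $\abs{\nabla\delta}\le\rho_2^{-1/2}$, we get
\begin{equation*}
\frac{\di}{\di t}\int_\Omega\chi\mathcal E\,\di x=-\int_\Omega g'(\delta-t)\bigl(\mathcal E+2\rho_2\curl H_2\cdot(\nabla\delta\times\p_tH_2)\bigr)\,\di x\le0 .
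\end{equation*}
At $t=0$ the density $\mathcal E$ is supported in $B$, where $\chi=0$. Hence $\p_tH_2=0$ where $\delta>t\ge0$. Since $H_2$ is even in $t$,
\begin{equation}\label{eq:static}
H_2(t)=w\quad\text{in }\Omega\cap B(x_0,R)\text{ for }\abs t<T .
\end{equation}

\textbf{Step 4: the same holds in the first medium.} The wave $H_1(t)=\cos(t\sqrt{\A_1})Uw$ has the same regularity as $H_2$. It is divergence-free in $\Omega$. Indeed, for $\varphi\in H^1_0(\Omega)$ we have $\A_2\nabla\varphi=0$, so \eqref{eq:transfer} gives $\inner{H_1(t),\nabla\varphi}=\inner{w,\nabla\varphi}=0$.

Let $Z(t)=H_1(t)-w\in H_0(\curl;\Omega)$, extended by zero to $\R^3$. By \eqref{eq:transfer} and \eqref{eq:static},
\begin{equation*}
\inner{Z(t),\nabla\varphi}=\inner{H_2(t)-w,\nabla\varphi}=0\quad\text{for }\varphi\in C_c^\infty(B(x_0,R)),\ \abs t<T .
\end{equation*}
Thus $Z(t)$ is divergence-free in the whole ball $B(x_0,R)$. Its curl is continuous in $t$ with values in $L^2$, so $Z\in C((-T,T);H^1(B(x_0,R/2))^3)$. In $\Omega\cap B(x_0,R)$, the field $w$ is curl-free and independent of time, and therefore
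\begin{equation*}
\p_t^2Z+\curl(\rho_1\curl Z)=0 .
\end{equation*}
Theorem~\ref{thm:vertex} provides $r\in(0,R/2)$ such that
\begin{equation}\label{eq:nearvertex}
H_1(t)=w=w_0\quad\text{in }\Omega\cap B(x_0,r)\text{ for }\abs t\le T' .
\end{equation}

\textbf{Step 5: contradiction.} Choose $x_1\in\Omega\cap B(x_0,r)$ with $d_1(x_1,y)<T'$, and let $\mathcal N=\{x\in\Omega:d_1(x_1,x)<T'\}$. This is a connected open set containing $y$. The field $\p_tH_1$ is a divergence-free $H^1_{\rm loc}$-solution of the wave system for $\rho_1$ in $\Omega\times\R$. By \eqref{eq:nearvertex}, it vanishes near $\{x_1\}\times(-T',T')$, and by Lemma~\ref{lem:ucp}(b) it vanishes near $\mathcal N\times\{0\}$. Consequently,
\begin{equation*}
\curl(\rho_1\curl H_1(0))=-\p_t^2H_1(0)=0\quad\text{in }\mathcal N .
\end{equation*}
Now $H_1(0)$ and $w_0$ are divergence-free solutions of the same static system in the connected set $\mathcal N\setminus\{y\}$, and they agree near $x_1$. By Lemma~\ref{lem:ucp}(a), they agree in all of $\mathcal N\setminus\{y\}$. But $H_1(0)=Uw$ is square integrable near $y$, and $w_0$ is not. This proves \eqref{eq:goal}. \hfill$\Box$

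\section{Proofs of Propositions~\ref{prop:onefreq} and~\ref{prop:mono}}\label{sec:proofprops}

\textbf{Proof of Proposition~\ref{prop:onefreq}:} Let $H_m^{(j)}$ solve \eqref{eq:weak} for $\rho_j$. The difference $H_m^{(1)}-H_m^{(2)}$ is the field $H^\tau$ for the resistivity $\rho_2$ and the source $\tau=(\rho_2-\rho_1)\curl H_m^{(1)}$. It vanishes in $O$. By Lemma~\ref{lem:silent}, \eqref{eq:aless} holds for $H_1=H_m^{(1)}$ and every solution $H_2$.

Fix $H_2$ and let $\tau'=(\rho_1-\rho_2)\curl H_2$. We have just shown that $\inner{\tau',\curl H_m^{(1)}}=0$ for all $m$. By \eqref{eq:adjoint}, the field $H^{\tau'}$ for $\rho_1$ vanishes in $O$. A second application of Lemma~\ref{lem:silent} gives \eqref{eq:aless} for every solution $H_1$. By Green's formula, the integral in \eqref{eq:aless} is, up to sign, the bilinear form of the difference of the impedance maps. \hfill$\Box$

\medskip
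\textbf{Proof of Proposition~\ref{prop:mono}:} In both parts, the first implication follows from Lemma~\ref{lem:mono}. For the second, suppose that $B\not\subseteq\overline D$, and choose a ball $B_0\Subset B\setminus\overline D$. Take $m_j$ from Theorem~\ref{thm:loc} for $K=\overline D$ and the ball $B_0$, and put $J_j=\curl H_{m_j}$. We compare each operator with $\Lambda_{\rho_0}(s)$ by Lemma~\ref{lem:mono}. In case~(a),
\begin{equation*}
\inner{(\Lambda_\rho(s)-\Lambda_{\rho_0+c\chi_B}(s))m_j,m_j}\ge\int_{B_0}\frac{c\rho_0}{\rho_0+c}\abs{J_j}^2\,\di x-C\int_D\abs{J_j}^2\,\di x\to\infty,
\end{equation*}
and in case~(b),
\begin{equation*}
\inner{(\Lambda_{\rho_0-c\chi_B}(s)-\Lambda_\rho(s))m_j,m_j}\ge c\int_{B_0}\abs{J_j}^2\,\di x-C\int_D\abs{J_j}^2\,\di x\to\infty .
\end{equation*}
In either case the operator inequality fails. \hfill$\Box$

\end{document}
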